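\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exact $L^p$-rates in a given Banach space]{A quantified Tauberian theorem in a given Banach space: exact $L^p$-rates and best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider functions with values in a Banach space $X$ whose $m$-th derivative lies in $L^p$ and whose Laplace transform is bounded by a function $K$ in a region described by a function $M$. For each individual space $X$, including $X=\C$, we characterize the increasing weights which make all these functions $p$-integrable. The result holds for $1\le p\le\infty$ and needs no growth condition on the increasing functions $M$ and $K$. The space enters only through its Sidon constants. Under a mild condition on $K$ we also find the best constant in the decay estimate if $X$ is a Hilbert space or $p\in\{1,\infty\}$, and we find it up to a factor $\pi/2$ otherwise. As an application we obtain exact exponents of exponential decay.
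\end{abstract}

\maketitle

\section{Introduction}

Quantified versions of Ingham's Tauberian theorem \cite{I} convert bounds on a Laplace transform into decay rates. Let $X\ne\{0\}$ be a complex Banach space, $m\ge1$ an integer and $1\le p\le\infty$. Let $M,K:\R_+\to[2,\infty)$ be continuous and increasing, always in the weak sense, and put
\[
\Omega_M=\{z\in\C;\ -1/M(\abs{\Im z})<\Re z<0\}.
\]
We write $\E$ for the space of all $f:\R_+\to X$ with $f^{(m)}\in L^p(\R_+;X)$ whose Laplace transform $\hat f$ extends analytically to $\Omega_M\cup\C_+$ and for which
\[
[f]:=\sup_{z\in\Omega_M}\frac{\norm{\hat f(z)}}{K(\abs{\Im z})}+\sum_{j<m}\norm{f^{(j)}(0)}<\infty .
\]
A \emph{weight} is an increasing unbounded function $R:\R_+\to[1,\infty)$. We call it \emph{admissible} if $R^mf\in L^p(\R_+;X)$ for every $f\in\E$.

Batty and Duyckaerts \cite{BD} found admissible weights for general $M$ when $p=\infty$. Batty, Borichev and Tomilov \cite{BBT} did so for all $p$, with $m=1$ and $K$ polynomial in $sM(s)$. Stahn \cite[Theorem 1.1]{S} allowed a general $K$. He proved for $p>1$ that $M_K^{-1}(c_1t)$, where $M_K=M\log K$, is admissible for some $c_1>0$, provided that
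\begin{enumerate}
\item[(i)] $K(s)\ge\max\{s,M(s)\}$ for $s>1$,
\item[(ii)] $K(s)=O(\exp\exp((sM(s))^{1-\varepsilon}))$ for some $\varepsilon\in(0,1)$.
\end{enumerate}

Later work concerns $p=\infty$. There Debruyne \cite{D} removed (ii). Extending \cite{BT,S,DS}, he also showed that the rate is essentially optimal if $\log\log K(s)=O(sM(s))$. Debruyne and Vindas \cite{DV} found the best constant $\pi/2$ for transforms which extend across one fixed segment. For $p<\infty$ the only lower bounds known to us are those of \cite{BBT}, for polynomial and logarithmic $M$. The upper bounds in all these papers do not depend on $X$.

We determine all admissible weights for each given $X$. For $p<\infty$ the answer does depend on $X$, through the Sidon constants
\[
\sigma(N)=\sigma_{X,p}(N)=\sup\Big\{\norm{(x_n)}_{\ell^p(X)};\ \max_{\abs\zeta=1}\Big\lVert\sum_{1\le n\le N}x_n\zeta^n\Big\rVert\le1\Big\},\qquad N\in[1,\infty).
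\]
Clearly $1\le\sigma(N)\le N^{1/p}$. For scalars $\sigma(N)\asymp N^{(1/p-1/2)_+}$. We also put
\[
K_*(s)=K(s)^{1-\exp(-sM(s))},\qquad T(s)=\inf\{t\ge0;\ R(t)\ge s\}.
\]

\begin{theorem}\label{thm:rates}
Let $X,m,p,M,K$ be arbitrary as above. A weight $R$ is admissible if and only if, for some $\lambda>0$,
\begin{equation}\label{eq:crit}
\Big(s\mapsto s^{m+1-\frac1p}\,\sigma(sM(s))\,K_*(s)\,e^{-T(\lambda s)/M(s)}\Big)\in L^p\Big([1,\infty),\frac{ds}s\Big).
\end{equation}
\end{theorem}

\begin{remark}
Under (ii) we have $K_*\asymp K$. In general the theorem is false with $K$ in place of $K_*$, see Subsection \ref{sec:Kstar}.
\end{remark}

We deduce Theorem \ref{thm:rates} from a statement about constants. Let $\lambda_0$ be the infimum of all $\lambda>0$ satisfying \eqref{eq:crit}. Let $B(R)$ be the infimum of all $B>0$ for which there is a $C$ with
\begin{equation}\label{eq:B}
\norm{R^mf}_p\le B\norm{f^{(m)}}_p+C[f]\qquad\text{for all }f\in\E .
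\end{equation}
Here $\inf\emptyset=\infty$. Let $b(X)=b_{m,p}(X)$ be the best constant in the Bohr--Favard inequality
\begin{equation}\label{eq:Bohr}
\norm h_p\le b(X)\norm{h^{(m)}}_p\quad\text{for } h\in W^{m,p}(\R;X)\text{ with }\F h=0\text{ on }(-1,1).
\end{equation}
Finally, $\Phi_m=\frac4\pi\sum_{j\ge0}(-1)^{j(m+1)}(2j+1)^{-m-1}\le\frac\pi2$ denotes Favard's constant.

\begin{theorem}\label{thm:const}
Let $R$ be a weight.

(a) In all cases $b(\C)(\lambda_0/5)^m\le B(R)\le b(X)(200\lambda_0)^m$.

(b) Assume that
\begin{equation}\tag{H}\label{eq:H}
K(s)^{1+\exp(-\theta sM(s))}=O\big(K((1+\theta)s)\big)\quad\text{for every }\theta>0 .
\end{equation}
Then $b(\C)\lambda_0^m\le B(R)\le b(X)\lambda_0^m$. In particular
\[
B(R)=b(\C)\lambda_0^m\ \text{ if $X$ is a Hilbert space},\qquad B(R)=\Phi_m\lambda_0^m\ \text{ if }p\in\{1,\infty\}.
\]
\end{theorem}

\begin{remark}
Condition \eqref{eq:H} follows from (ii). It also holds if $\log K(s)/\log s$ is eventually increasing, however fast $K$ grows. Two cases of the exact value of $B(R)$ are left open. If \eqref{eq:H} fails we only have (a). If $b(X)\ne b(\C)$, part (b) leaves a gap, which is at most a factor $\pi/2$.
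\end{remark}

The discussion of the best $c_1$ in \cite[Section 4.1]{S} is limited to $p=\infty$ and excludes exponential decay. Part (b) of the following corollary gives the exact exponential rates for all $p$.

\begin{corollary}\label{cor:ex}
(a) Assume only (i). Then $M_K^{-1}(c_1t)$ is admissible for all $X$, all $1\le p\le\infty$ and all $c_1<(m+2+1/p)^{-1}$.

In (b) and (c) let $X$ be a Hilbert space and $r=2$, or an infinite-dimensional $L^q$-space and $r=\max\{q,q'\}$. Let $K(s)=2(1+s)^\beta$ with $\beta\ge0$.

(b) Let $M\equiv1/\delta$. For $p<\infty$, we have $e^{\gamma t}f\in L^p$ for all $f\in\E$ if and only if
\[
\gamma<\frac{m\delta}{m+\beta+1-1/\max\{p,r\}} .
\]
For $p=\infty$ the same holds with $\le$ in place of $<$.

(c) Let $M(s)=2+s^\alpha$ with $\alpha>0$, and $R(t)=(t/\log t)^{1/\alpha}$ for large $t$. Then Theorem \ref{thm:const}(b) applies with
\[
\alpha\lambda_0^\alpha=m+\beta+1-\tfrac1p+(1+\alpha)\big(\tfrac1p-\tfrac1r\big)_+ .
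\]
\end{corollary}

For the upper bounds we split $f=J_1+J_2$ into high and low frequencies, following \cite{I,CS,S}. As in \cite{D}, the shape of the cut-off varies with the frequency. We construct it from a doubly exponential mollifier and an almost analytic extension, so that shifting the contour costs no power of $s$ or $M(s)$. A localized form of \eqref{eq:Bohr} replaces the Carleson measures of \cite{BBT,S}.

For the lower bounds we add up Cauchy transforms of measures lying outside $\Omega_M$, an idea of \cite{BT}. Our measures come from trains of almost extremal functions for \eqref{eq:Bohr}, with coefficients that are almost extremal for $\sigma$. The reduction of optimality to a norm inequality is as in \cite{DS,D}.

Section \ref{sec:prep} collects the tools. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and the lower bounds, and Section \ref{sec:appl} the applications.

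\subsection{Notation}
We write $\R_+=[0,\infty)$, $\C_+=\{\Re z\ge0\}$, $\F h(s)=\int e^{-ist}h(t)\,dt$ and $\norm f_\E=\norm{f^{(m)}}_p+[f]$. Inverse functions used as weights are taken right-continuous and are set equal to $1$ for small arguments. The constants $C,c>0$ may change from line to line. They never depend on $f$, on the frequency $S$ or on the index $k$. For $0<\theta\le2$ we put
\[
K_\theta^\pm(s)=K(s)^{1\pm\exp(-\theta sM(s)/2)},\qquad a(s,t)=s^{m+1-\frac1p}\sigma(sM(s))K_*(s)e^{-t/M(s)} .
\]
Then $K_\theta^-$ is increasing and $K_\theta^-\le K_2^-=K_*\le K\le K_\theta^+$. For $s\ge1$ and $t\ge0$ the function $a$ increases in $s$ and decreases in $t$. Hence \eqref{eq:crit} holds for all $\lambda>\lambda_0$. Note also that $T(s)\to\infty$ as $s\to\infty$.

\section{Preparations}\label{sec:prep}

\begin{proof}[Proof of Theorem \ref{thm:rates}, given Theorem \ref{thm:const}(a)]
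It suffices to show that $B(R)<\infty$ for admissible $R$. This follows from the closed graph theorem once we know that $\E$ is complete. Taylor's formula gives $\norm{f(t)}\le C(1+t)^m\norm f_\E$, so
\begin{equation}\label{eq:right}
\norm{\hat f(z)}\le C(\Re z)^{-m-1}\norm f_\E\qquad(0<\Re z\le1).
\end{equation}
On a small circle $\abs{z-is}=r$, Newman's factor $1+(z-is)^2/r^2$ has modulus $2\abs{\Re z}/r$. Multiply $\hat f$ by its $(m+1)$-th power and apply the maximum principle. This gives $\norm{\hat f}\le C_s\norm f_\E$ near $is$. So the transforms of a Cauchy sequence converge locally uniformly on $\Omega_M\cup\C_+$, and completeness follows.
\end{proof}

We use \eqref{eq:H} only through the inequality
\begin{equation}\label{eq:Kpm}
K_\theta^+(s)\le CK_\theta^-((1+\theta)s).
\end{equation}
To see it, put $\eta=e^{-\theta sM(s)/4}$ and use \eqref{eq:H} for $\theta/4$. Then $K_\theta^-((1+\theta)s)\ge cK(s)^{(1+\eta)(1-\eta^2)}$, and the exponent exceeds $1+\eta^2$ for large $s$.

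\begin{lemma}\label{lem:Sidon}
(a) Let $r,N\ge1$ and $g\in L^\infty(\mathbb T;X)$. Any block of at most $rN$ consecutive Fourier coefficients of $g$ has $\ell^p$-norm at most $Cr\sigma(N)\norm g_\infty$. In particular $\sigma(rN)\le Cr\sigma(N)$.

(b) If $S\ge\delta>0$ and $g\in L^\infty(\R;X)$ vanishes outside $[-S,S]$, then
\[
\norm{e^{-\delta t}\F^{-1}g}_{L^p(\tau,\infty)}\le Ce^{-\delta\tau}S^{1-\frac1p}\sigma(S/\delta)\norm g_\infty\qquad(\tau\in\R).
\]
\end{lemma}

\begin{proof}
(a) Let $g_j$ be the Fourier coefficients and $n=\lceil\lfloor N\rfloor/2\rceil$. The Fej\'er mean $\sum_{\abs j<n}(1-\abs j/n)g_{j_0+j}\zeta^j$ has at most $N$ terms and is bounded by $\norm g_\infty$. Hence the block $(g_{j_0+j})_{\abs j\le n/2}$ has norm at most $2\sigma(N)\norm g_\infty$. Its length is at least $N/4$, so $4r+1$ such blocks suffice.

(b) For fixed $t$, the vectors $\F^{-1}g(t+\pi j/S)$, $j\in\mathbb Z$, are the Fourier coefficients of a function bounded by $S\norm g_\infty/\pi$. Apply (a) and integrate over $t$ in an interval of length $\pi/S$. This bounds the $L^p$-norm of $\F^{-1}g$ on any interval of length $1/\delta$ by $CS^{1-1/p}\sigma(S/\delta)\norm g_\infty$. Now sum a geometric series.
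\end{proof}

The classical Bohr--Favard theorem states that $b_{m,\infty}(\C)=\Phi_m$, see \cite{H}. Equality in \eqref{eq:Bohr} holds for the periodic function $E$ of mean zero with $E^{(m)}=\operatorname{sgn}\sin$. We record some standard consequences.

\begin{lemma}\label{lem:Bohr}
We have $1\le b(\C)\le b(X)\le\Phi_m$. Moreover $b(\C)=\Phi_m$ for $p\in\{1,\infty\}$, and $b(X)=b(\C)$ for Hilbert spaces. For each $b'<b(\C)$ there is a scalar Schwartz function $h$ with $\norm{h^{(m)}}_p<1$ and $\norm h_p>b'$ such that $\F h$ has compact support in $\{\abs s\ge1\}$.
\end{lemma}

\begin{proof}
Trivially $b(\C)\le b(X)$. To get $b(X)\le\Phi_m$, apply the classical theorem to $t\mapsto\int\langle h(t+r),g(r)\rangle\,dr$, where $g$ is a compactly supported simple function of norm one in $L^{p'}(\R;X^*)$.

Fix $\varrho$ with $\F\varrho\in C_c^\infty$ and $\abs\varrho\le\varrho(0)=1$. Take an almost extremal function for $b(\C)$. Convolve it with a nonnegative band-limited Schwartz approximate identity, multiply by $\varrho(\varepsilon t)$ with $\varepsilon$ small, dilate slightly and normalize. This produces $h$.

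Applied to a periodic function, the same operations reproduce in the limit the quotient of the norms over one period. The function $e^{it}$ gives $b(\C)\ge1$. For $p=1$ the function $E'$ gives $b(\C)\ge\Phi_m$, because over a period $E$ has variation at least $4\Phi_m$ and $E^{(m)}$ has variation $4$.

Finally let $X$ be a finite-dimensional Hilbert space and $p<\infty$. Apply the scalar inequality to $\langle h,\gamma\rangle$ for a standard complex Gaussian vector $\gamma$, and average the $p$-th powers. Finite rank projections give the case of a general Hilbert space.
\end{proof}

\begin{lemma}\label{lem:moll}
Let $\theta>0$. Let $S\ge1$, $0<\delta\le1$ and $\ell\ge0$, and assume that $L=S/\delta$ is sufficiently large in terms of $\theta$. There is a probability density $\kappa$ on $\R$ with the following properties.

(a) The function $\omega(t)=\int\kappa(s)e^{ist}ds$ satisfies $\norm{\omega^{(j)}}_\infty\le C_j$ with absolute constants, and $e^{xt}\omega(t)$ is a Schwartz function for $\abs x<5/4$.

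(b) For $g\in L^\infty(\R;X)$ there is an analytic function $g^\sharp$ on $\abs{\Re z}<5\delta/4$ with $g^\sharp(is)=\int\kappa(r)g(s-\delta r)\,dr$. For $\abs{\Re z}\le\delta$ and all $j,n\ge0$,
\begin{align}
\norm{g^\sharp(z)}&\le C\exp(\ell e^{-\theta L/2})\norm g_\infty,\label{eq:m1}\\
\norm{(g^\sharp)^{(j)}(z)}&\le Ce^{-\ell}L^{-n}\norm g_\infty\quad\text{if }\dist(\Im z,\spt g)\ge\theta S.\label{eq:m2}
\end{align}
The constants depend only on $\theta,j,n$.
\end{lemma}

\begin{proof}
Put $A=1+20\ell e^{-\theta L}$ and $\kappa(w)=c_A\exp(-A(\cosh w-1))$, where $c_A$ normalizes the integral. Then $c_A\le C\sqrt A$ and $\kappa(s)\le C\sqrt Ae^{-As^2/2}$, so each moment of $\kappa$ is bounded independently of $A$. Since $\cos(5/4)>1/4$,
\[
\abs{\kappa(s+iy)}\le C\exp(2A-Ae^{\abs s}/8)\qquad(\abs y\le5/4).
\]
Part (a) follows by shifting the line of integration.

Define $g^\sharp(z)=\delta^{-1}\int\kappa((-iz-r)/\delta)g(r)\,dr$. Integrate the last estimate and use Cauchy's inequalities on discs of radius $\delta/4$. With $d=\dist(\Im z,\spt g)$ this gives
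\[
\norm{(g^\sharp)^{(j)}(z)}\le C_j\delta^{-j}\exp(2A-Ae^{d/\delta}/12)\norm g_\infty\qquad(\abs{\Re z}\le\delta).
\]
For large $L$ we have $2A\le2+\ell e^{-\theta L/2}$, which proves \eqref{eq:m1}. If $d\ge\theta S$ and $L$ is large, the exponent is at most $-Ae^{\theta L}/20=-\ell-e^{\theta L}/20$. As $\delta^{-1}\le L$, this proves \eqref{eq:m2}.
\end{proof}

\section{Proof of Theorem \ref{thm:const}: the upper bounds}\label{sec:upper}

Let $f\in\E$. Let $g$ be its Taylor polynomial of degree $m-1$ at $0$, multiplied by a fixed smooth cut-off which equals $1$ near $0$. Then $\norm g_\E+\norm{R^mg}_p\le C[f]$. In proving \eqref{eq:B} we may therefore assume that $f^{(j)}(0)=0$ for $j<m$. We extend $f$ by zero, so that $f^{(m)}\in L^p(\R;X)$.

Let $0<\theta\le1/10$. We consider functions $\psi\in C_c^\infty((-1,1))$ with
\begin{equation}\label{eq:psi}
\psi(s)=1\ \text{ for }\abs s\le1-5\theta,\qquad\norm{\psi^{(j)}}_\infty\le C_{j,\theta}\ \text{ for all }j .
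\end{equation}
All estimates will be uniform in such $\psi$. For $S\ge1$ put $\phi=\F^{-1}\psi$, $\phi_S=S\phi(S\,\cdot)$ and
\[
f=(f-\phi_S*f)+\phi_S*f=:J_1+J_2 .
\]
Considering $e^{-xt}f$ and letting $x\downarrow0$, we see that $J_2=\F^{-1}[\psi(s/S)\hat f(is)]$.

\subsection{Estimation of $J_1$}
Fix $w\in C_c^\infty((-1,1))$ with $\norm w_p=1$ and let $W(t)=(1+\abs t)^{-2}$. We write $w_y=w(\cdot-y)$ and $W_y=W(\cdot-y)$.

\begin{lemma}\label{lem:J1}
Let $S>4$, $\rho=(1-5\theta)S$ and $y\in\R$. Then
\begin{align}
\norm{W_yJ_1^{(j)}}_p&\le CS^{j-m}\norm{W_yf^{(m)}}_p\qquad(0\le j\le m),\label{eq:J1a}\\
\rho^m\norm{w_yJ_1}_p&\le b(X)\norm{w_yJ_1^{(m)}}_p+CS^{-1/2}\norm{W_yf^{(m)}}_p .\label{eq:J1b}
\end{align}
\end{lemma}

\begin{proof}
The function $\phi$ decays rapidly, has integral $1$, and its higher moments vanish. For $j<m$ Taylor's formula therefore yields
\[
\norm{J_1^{(j)}(t)}\le\int_\R\abs{\phi_S(r)}\abs r^{m-j}\int_0^1\norm{f^{(m)}(t-ur)}\,du\,dr .
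\]
Since $W_y(t)\le(1+\abs r)^2W_y(t-ur)$, Minkowski's inequality gives \eqref{eq:J1a}. For $j=m$ argue in the same way with $J_1^{(m)}=f^{(m)}-\phi_S*f^{(m)}$.

Put $\tilde w=\phi_{\sqrt S}*w_y$. Then $\abs{\tilde w-w_y}\le CS^{-1/2}W_y$ and $\abs{\tilde w^{(j)}}\le CW_y$ for $j\le m$. Hence $\tilde wJ_1\in W^{m,p}$. Its Fourier transform vanishes for $\abs s<\rho-\sqrt S$, so by \eqref{eq:Bohr}
\[
(\rho-\sqrt S)^m\norm{\tilde wJ_1}_p\le b(X)\norm{(\tilde wJ_1)^{(m)}}_p .
\]
By Leibniz' rule and \eqref{eq:J1a}, the two sides differ from $\rho^m\norm{w_yJ_1}_p$ and $b(X)\norm{w_yJ_1^{(m)}}_p$, respectively, by at most $CS^{-1/2}\norm{W_yf^{(m)}}_p$.
\end{proof}

\subsection{Estimation of $J_2$}

\begin{lemma}\label{lem:J2}
Let $S,\delta,\ell,L$ be as in Lemma \ref{lem:moll}. There is a $\psi$ satisfying \eqref{eq:psi} with the following property. Let $G$ be an $X$-valued function, analytic near $Q=\{-\delta<\Re z\le0,\ \abs{\Im z}\le S\}$ and bounded by $H$ on $Q$. Let $H'$ be the upper limit of $\sup_{\abs s\le S}\norm{G(x+is)}$ as $x\downarrow-\delta$. Then for all $\tau\ge0$ and $n\ge0$
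\[
\norm{\F^{-1}[\psi(s/S)G(is)]}_{L^p(\tau,\infty)}\le CH'\exp(\ell e^{-\theta L/2}-\delta\tau)S^{1-\frac1p}\sigma(L)+C_nHe^{-\ell}L^{-n}.
\]
\end{lemma}

\begin{proof}
Let $\chi_0,\chi,\chi_1$ be dilates by $S$ of fixed smooth functions. We require them to equal $1$ for $\abs s/S\le1-5\theta$, $1-3\theta$, $1-\theta$ and to be supported in $\abs s/S<1-4\theta$, $1-2\theta$, $1$, respectively. For $z=x+is\in Q$ put
\[
\tilde\chi_j(z)=\chi_j(s)-ix\chi_j'(s),\qquad\Psi=\tilde\chi_0+(\tilde\chi_1-\tilde\chi_0)\chi^\sharp,\qquad\psi(s/S)=\Psi(is).
\]
On the imaginary axis $\chi^\sharp$ is an average of translates of $\chi$, so \eqref{eq:psi} holds. By \eqref{eq:m1}, $\abs\Psi\le C\exp(\ell e^{-\theta L/2})$. Since $1-\chi^\sharp=(1-\chi)^\sharp$, estimate \eqref{eq:m2} gives
\[
\abs{(\partial_x+i\partial_s)\Psi}=\abs{x\chi_0''(1-\chi^\sharp)+x\chi_1''\chi^\sharp}\le C\abs xe^{-\ell}L^{-n-1}.
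\]

Let $U(x,t)=\frac1{2\pi}\int\Psi(z)G(z)e^{zt}ds$. We have to estimate $U(0,\cdot)$. As $G(z)e^{zt}$ is analytic and $\Psi$ has compact support in $s$,
\[
\partial_xU(x,t)=\frac1{2\pi}\int\big((\partial_x+i\partial_s)\Psi\big)(z)\,G(z)e^{zt}ds .
\]
For $0<\delta'<\delta$ and $t\ge0$ it follows, using $S\le L$, that
\[
\norm{U(0,t)-U(-\delta',t)}\le CHe^{-\ell}L^{-n}\int_0^1xe^{-xt}dx\le CHe^{-\ell}L^{-n}(1+t)^{-2}.
\]
Estimate $U(-\delta',\cdot)$ by Lemma \ref{lem:Sidon}(b), use $\sigma(2L)\le C\sigma(L)$ and let $\delta'\uparrow\delta$.
\end{proof}

\subsection{Very large values of $K$}
We shall take $\ell=\log K(S)$. If $\ell$ is very large, the factor $\exp(\ell e^{-\theta L/2})$ is a real loss. We compensate for it by using that $\hat f$ is much smaller than $K(S)$ on the real axis. A related Phragm\'en--Lindel\"of argument appears in \cite[Lemma 3.4]{BT}.

\begin{lemma}\label{lem:large}
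Let $S$ be sufficiently large, $\delta=1/M(S)$, $L=S/\delta$ and $\ell=\log K(S)$. If $\ell>e^{L/20}$, then
\[
\norm{\hat f(z)}\le\exp\Big(\frac\ell{100}-\ell e^{-L/30}\Big)\norm f_\E\quad\text{for }\Re z=-\frac\delta{100},\ \abs{\Im z}\le\frac S{100}.
\]
\end{lemma}

\begin{proof}
Let $\norm f_\E=1$. We treat $\Im z\ge0$, the other case being symmetric. For $\zeta=\xi+i\eta$ in the rectangle $-1<\xi<1/\ell$, $0<\eta<L$ consider the subharmonic function
\[
V(\zeta)=\log\norm{(\zeta(\zeta^2+L^2))^{m+1}\hat f(\delta\zeta)}+\ell\xi .
\]
Note that $1/\delta\le L\le20\log\ell$. On the boundary we use $[f]\le1$ where $\xi\le0$ and \eqref{eq:right} where $\xi>0$. On the horizontal sides the polynomial factor cancels the singularity in \eqref{eq:right}. With $\Lambda=C\log\ell$, the upper limits of $V$ are thus at most $\Lambda$ on the vertical sides, $\Lambda+\ell$ on the top and $\Lambda+\ell\xi$ on the bottom.

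Put $d=1+1/\ell$ and $y=(1/\ell-\xi)/d\in[0,1]$. Then $\ell\xi\le1-\ell\sin(\pi y)/\pi$ and $\cos\xi\ge1/2$. So the harmonic function
\[
\Lambda+1+\ell\big(4e^{\eta-L}\cos\xi-\pi^{-1}e^{-\pi\eta/d}\sin(\pi y)\big)
\]
dominates $V$ on the boundary, and hence inside.

Now let $\xi=-1/100$ and $0\le\eta\le L/100$. Then $1/100\le y\le1/2$. Since $\pi/100<1/30$, we get $V\le\Lambda+1-2\ell e^{-L/30}$ for large $L$. For large $L$ we also have $\ell e^{-L/30}\ge\ell^{1/3}\ge\Lambda+1$ and $\abs{\zeta(\zeta^2+L^2)}\ge1$. The claim follows.
\end{proof}

\subsection{Conclusion of the proof}
Let $\lambda>\lambda_0$. For part (a) take $\theta=1/10$, $\gamma=1/200$ and any $q>1$. For part (b) take $\theta$ small, $\gamma=1-5\theta$ and $q=1+\theta$. Put
\[
S_k=q^k,\qquad t_k=T(\lambda q^2S_k),\qquad a_k=a(qS_k,t_k).
\]
Since $a_k\le a(s,T(\lambda s))$ for $s\in[S_{k+1},S_{k+2}]$, we have $(a_k)\in\ell^p$.

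We claim that for each large $k$ there is a splitting $f=J_{1,k}+J_{2,k}$ as above, with $\rho\ge\gamma S_k$ in Lemma \ref{lem:J1}, such that
\begin{equation}\label{eq:low}
S_k^m\norm{J_{2,k}}_{L^p(t_k-2,\infty)}+\norm{J_{2,k}^{(m)}}_{L^p(t_k-2,\infty)}\le Ca_k[f]+CS_k^{-1}\norm f_\E .
\end{equation}
Write $S=S_k$, $\delta=1/M(S)$, $L=S/\delta$ and $\ell=\log K(S)$. We apply Lemma \ref{lem:J2} to $G=\hat f$ and to $G=(z/S)^m\hat f$. In both cases $H'\le H\le Ce^\ell[f]$.

\emph{Case 1: we are in part (b), or $\ell\le e^{L/20}$.} Then $K_\theta^+(S)\le CK_*(qS)$. In part (b) this follows from \eqref{eq:Kpm}, and otherwise from $K_\theta^+(S)\le e^2K_*(S)$. So Lemma \ref{lem:J2} with the parameters $S,\delta,\ell$ gives \eqref{eq:low}.

\emph{Case 2: we are in part (a) and $\ell>e^{L/20}$.} We use the parameters $S/100$, $\delta/100$, $\ell$. They have the same $L$, and $\rho=S/200$. Lemma \ref{lem:large} bounds $H'$. Since $(a_k)$ is bounded, $\ell-\delta t_k\le C+\ell e^{-L}$. The first term in Lemma \ref{lem:J2} therefore contributes at most
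\[
CL^{m+2}\exp\big(\ell(e^{-L}+e^{-L/20}-e^{-L/30})\big)\norm f_\E\le CL^{m+2}\exp(-\tfrac12e^{L/60})\norm f_\E
\]
to the left side of \eqref{eq:low}. This proves the claim.

Now fix a large $k_1$. Let $k\ge k_1$ and $t_k\le y+1<t_{k+1}$. Then $\spt w_y\subset(t_k-2,t_{k+1})$, and $R\le\lambda q^3S_k$ there. Put $B=b(X)(\lambda q^3/\gamma)^m$. By \eqref{eq:J1b} and $J_{1,k}^{(m)}=f^{(m)}-J_{2,k}^{(m)}$,
\begin{align*}
\norm{w_yR^mf}_p\le{}&B\norm{w_yf^{(m)}}_p+CS_{k_1}^{-1/2}\norm{W_yf^{(m)}}_p\\
&+C\big(S_k^m\norm{w_yJ_{2,k}}_p+\norm{w_yJ_{2,k}^{(m)}}_p\big).
\end{align*}
Take the $L^p$-norm over $y\ge t_{k_1}-1$. Fubini's theorem, $\norm w_p=1$ and \eqref{eq:low} yield
\[
\norm{R^mf}_{L^p(t_{k_1},\infty)}\le(B+CS_{k_1}^{-1/2})\norm{f^{(m)}}_p+C[f],
\]
with $C$ independent of $k_1$.

On $[0,t_{k_1}]$ the weight is bounded, and we use one more splitting with a very large $S$. Here $\norm{J_2}_\infty\le CSK(S)[f]$. By \eqref{eq:J1a}, $\norm{J_1}_{L^p(0,t_{k_1})}$ is bounded by as small a multiple of $\norm{f^{(m)}}_p$ as we please. Since $k_1$ was arbitrary, $B(R)\le B$. Letting $\lambda\downarrow\lambda_0$ and $q\downarrow1$ proves both upper bounds.\qed

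\section{Optimality: the lower bounds in Theorem \ref{thm:const}}\label{sec:lower}

The next lemma provides one building block for each frequency band.

\begin{lemma}\label{lem:block}
Let $0<\theta\le2$, $\mu=1+2\theta$ and $0<b'<b(\C)$. There is a constant $C$ such that the following holds for all large $S$. Let $\tau\ge0$, $I=(\tau,\tau+M(S))$ and
\[
0<\alpha\le\min\big\{S,\ S^{m+1-\frac1p}\sigma(SM(S))K_\theta^-(S)e^{-\tau/M(S)}\big\}.
\]
Then there is an $f\in\E$ with $\norm{f^{(j)}(0)}\le C/S$ for $j<m$ and
\begin{gather}
\norm{f^{(m)}}_{L^p(I)}\le\alpha+C/S,\qquad\norm{f^{(m)}}_{L^p(\R_+\setminus I)}\le C/S,\label{eq:o1}\\
(\mu S)^m\norm f_{L^p(I)}\ge b'\alpha-C/S,\label{eq:o2}\\
\norm{\hat f(z)}\le CK(S)1_{[S,CS]}(\abs{\Im z})+C/S\qquad(z\in\Omega_M).\label{eq:o3}
\end{gather}
\end{lemma}

\begin{proof}
Put $\delta=1/M(S)$, $L=S/\delta$ and $\ell=\log K(S)$. Take $h$ from Lemma \ref{lem:Bohr} and $\omega$ from Lemma \ref{lem:moll}. Let $t_0$ be the midpoint of $I$. We call a function \emph{negligible} on a set if it is bounded there by $C_nL^{-n}(1+\abs{t-t_0})^{-2}$ for every $n$.

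\smallskip\noindent\textbf{Part 1: The main term.}
Fix a small $\varepsilon\in(0,1/4)$ and a large $D$, both depending only on $h$ and $b'$. Let $N=\lfloor\varepsilon L/D\rfloor$. By the definition of $\sigma$ and Lemma \ref{lem:Sidon}(a), there are $x_1,\dots,x_N\in X$ with
\[
\norm{(x_n)}_{\ell^p}=1,\qquad\max_{\abs\zeta=1}\Big\lVert\sum x_n\zeta^n\Big\rVert\le\frac2{\sigma(N)}\le\frac C{\sigma(L)}.
\]
For $t\in\R$ define
\[
v(t)=\alpha(\mu S)^{\frac1p-m}\sum_{n=1}^Nx_nh(\mu St-nD),\qquad f_0(t)=\omega(\delta(t-t_0))\,v(t-t_0).
\]
Cut $h^{(j)}$ into its restrictions to the intervals of length $D$ centred at the points of $D\mathbb Z$. The translates of each piece by $nD$ are disjoint, and the sum of the $L^p$-norms of the non-central pieces tends to $0$ as $D\to\infty$. Hence
\[
\norm{v^{(j)}}_p=\alpha(\mu S)^{j-m}\big(\norm{h^{(j)}}_p+o(1)\big)\qquad(D\to\infty,\ 0\le j\le m),
\]
uniformly in the other parameters.

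If $\delta\abs t\ge2\varepsilon$, then $\abs{\mu St-nD}\ge S\abs t/2\ge\varepsilon L$ for $n\le N$. As $\alpha,N,S\le L$, the functions $v^{(j)}(\cdot-t_0)$ and $f_0^{(j)}$, $j\le m$, are negligible for $\delta\abs{t-t_0}\ge2\varepsilon$. In particular they are negligible outside $I$. For $\delta\abs t\le2\varepsilon$ we have $\abs{\omega(\delta t)}\ge1-C\varepsilon$ with an absolute constant, and $\abs\omega\le1$ everywhere. By Leibniz' rule and the choice of $h,\varepsilon,D$, we obtain for large $S$
\begin{equation}\label{eq:f0}
\norm{f_0^{(m)}}_p\le\norm{v^{(m)}}_p+C\alpha/S\le\alpha,\qquad(\mu S)^m\norm{f_0}_{L^p(I)}\ge b'\alpha-C/S .
\end{equation}

\smallskip\noindent\textbf{Part 2: The correction.}
The function $g=\F v$ is supported in $\{\mu S\le\abs s\le CS\}$, and
\[
\norm g_\infty\le C\alpha S^{\frac1p-m-1}/\sigma(L)\le CK_\theta^-(S)e^{-\delta t_0}.
\]
The two-sided Laplace transform of $f_0$ converges for $\abs{\Re z}<5\delta/4$. It equals $G(z)=e^{-t_0z}g^\sharp(z)$, since the two functions agree on $i\R$. For $-\delta\le\Re z\le0$, estimates \eqref{eq:m1} and \eqref{eq:m2} give
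\begin{equation}\label{eq:G}
\norm{G(z)}\le CK(S)1_{[S,CS]}(\abs{\Im z})+C/S .
\end{equation}

Let $\chi$ be the dilate by $S$ of a fixed smooth function, with $\chi=1$ on $[-S,S]$ and $\chi(s)=0$ for $\abs s\ge(1+\theta)S$. Put
\[
u=\F^{-1}[\chi(s)G(-\delta+is)],\qquad f(t)=f_0(t)-e^{-\delta t}u(t)\quad(t\ge0).
\]
Then $u(t)=\frac{e^{\delta t_0}}{2\pi}\int\chi(s)g^\sharp(-\delta+is)e^{is(t-t_0)}ds$. Two integrations by parts and \eqref{eq:m2} show that $u,\dots,u^{(m)}$ are negligible on $\R$. Together with \eqref{eq:f0} this proves \eqref{eq:o1}, \eqref{eq:o2} and the bound on $f^{(j)}(0)$.

\smallskip\noindent\textbf{Part 3: Estimation of $\hat f$.}
The Schwartz function $e^{\delta t}f_0-u$ has Fourier transform $(1-\chi(s))G(-\delta+is)$. Hence for $\Re z>-\delta$
\[
\hat f(z)=\frac1{2\pi}\int_{\abs s\ge S}\frac{(1-\chi(s))G(-\delta+is)}{z+\delta-is}\,ds .
\]
The right side is analytic off the two rays $\{-\delta+is;\ \abs s\ge S\}$. These do not meet $\Omega_M\cup\C_+$, because $M$ is increasing. The extension is given by
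\begin{align*}
\hat f(z)&=G(z)-\int_{-\infty}^0e^{-zt}f_0\,dt-\int_0^\infty e^{-(z+\delta)t}u\,dt&&(-\delta<\Re z\le0),\\
\hat f(z)&=-\int_{-\infty}^0e^{-zt}f_0\,dt+\int_{-\infty}^0e^{-(z+\delta)t}u\,dt&&(\Re z<-\delta).
\end{align*}
For the second line use $1/\zeta=-\int_{-\infty}^0e^{-\zeta t}dt$ for $\Re\zeta<0$. In all four integrals the exponential has modulus at most $1$ and the other factor is negligible. So \eqref{eq:G} implies \eqref{eq:o3} for $\Re z\ne-\delta$, and by continuity on all of $\Omega_M$.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Let $0<\lambda<\lambda_0$. For part (a) take $\theta=2$ and any $q>1$. For part (b) take $\theta$ small and $q=1+\theta$. In both cases $K_*(s)\le CK_\theta^-(qs)$, in part (b) by \eqref{eq:Kpm}. Put $S_k=q^k$, $M_k=M(S_k)$, $\tau_k=T(\lambda S_k/q^2)$, $I_k=(\tau_k,\tau_k+M_k)$ and
\[
\beta_k=S_k^{m+1-\frac1p}\sigma(S_kM_k)K_\theta^-(S_k)e^{-\tau_k/M_k},\qquad\alpha_k=\min\{S_k,\beta_k\}.
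\]
For $s\in[S_{k-2},S_{k-1}]$ we have $a(s,T(\lambda s))\le C\beta_k$. Hence $(\beta_k)\notin\ell^p$. For any given step, this remains true along some arithmetic progression of large indices with that step. After relabelling we may assume that Lemma \ref{lem:block} applies to every $S_k$ and that $S_{k+1}=QS_k$, where $Q\ge2e$ exceeds the constant in \eqref{eq:o3}.

We choose a set $\Gamma$ of indices such that the intervals $I_k$, $k\in\Gamma$, are disjoint and $(\alpha_k)_{k\in\Gamma}\notin\ell^p$. If $(\beta_k)$ is unbounded, take a sparse sequence along which $\beta_k\to\infty$. Otherwise $p<\infty$, and we take $\Gamma=\{k;\ \tau_{k+1}\ge\tau_k+M_k\}$. For $k\notin\Gamma$ monotonicity gives
\[
\beta_{k+1}\ge Qe^{-1}\beta_k\ge2\beta_k .
\]
So every run of indices outside $\Gamma$ is finite, and its terms are dominated geometrically by the next term with index in $\Gamma$. Therefore $\sum_\Gamma\beta_k^p=\infty$. As $\alpha_k=\beta_k$ for large $k$, the set $\Gamma$ is as required.

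Let $f_k$ be given by Lemma \ref{lem:block} for $S_k,\tau_k,\alpha_k$. Consider $f=\sum_{k\in\Gamma'}\pm f_k$, where $\Gamma'\subset\Gamma$ is finite, and a singleton if $p=\infty$. The number $\Sigma=\norm{(\alpha_k)_{k\in\Gamma'}}_{\ell^p}$ can be made arbitrarily large. The bands in \eqref{eq:o3} are disjoint, the $I_k$ are disjoint and $\sum1/S_k<\infty$. Hence for all choices of signs
\[
[f]\le C,\qquad\norm{f^{(m)}}_p\le\Sigma+C .
\]
For $p<\infty$, Jensen's inequality shows that the average of $\norm{f(t)}^p$ over the signs is at least $\norm{f_k(t)}^p$ for each $k\in\Gamma'$. Moreover $R\ge\lambda S_k/q^2$ on $I_k$. By \eqref{eq:o2}, some choice of signs therefore gives
\[
\norm{R^mf}_p\ge\Big(\frac\lambda{q^2\mu}\Big)^m(b'\Sigma-C).
\]
For $p=\infty$ this is immediate. Letting $\Sigma\to\infty$ in \eqref{eq:B} we find $B(R)\ge b'(\lambda/(q^2\mu))^m$.

Now let $b'\uparrow b(\C)$, $\lambda\uparrow\lambda_0$ and $q\downarrow1$. We have $\mu=5$ in part (a) and $\mu\to1$ in part (b). The last assertion of Theorem \ref{thm:const} follows from Lemma \ref{lem:Bohr}.
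\end{proof}

\subsection{A remark on the function $K_*$}\label{sec:Kstar}
Let $p=\infty$, so that $\sigma=1$, and let $M\equiv2$. Choose $s_n\ge1$ with $s_{n+1}>ns_n$, and let $\log K=e^{3ns_n}$ on $[s_n,ns_n]$. The inverse $R$ of $T(s)=2\log(s^{m+1}K_*(s))$ is admissible by Theorem \ref{thm:rates}. Now replace $K_*$ by $K$ in \eqref{eq:crit}. For $1\le\lambda\le n$ the value of the resulting function at $s_n$ is $\lambda^{-m-1}\exp(e^{(3n-2\lambda)s_n})$. This function is continuous and unbounded, so the modified condition fails for every $\lambda$.

\section{Application: explicit rates and the geometry of $X$}\label{sec:appl}

\subsection{Explicit rates}
For the spaces in Corollary \ref{cor:ex} we have
\begin{equation}\label{eq:sig}
\sigma(N)\asymp N^{(1/p-1/r)_+}.
\end{equation}
The upper bound follows from the Hausdorff--Young inequality $L^{r'}(\mathbb T;X)\to\ell^r(X)$ and H\"older's inequality. For the lower bound in a Hilbert space use the Rudin--Shapiro polynomials. For $q\ge2$ use the unit vectors of $\ell^q$. For $q<2$ use $x_n=c_ne^{in\cdot}\in L^q(\mathbb T)$, where the $c_n$ are the coefficients of a Fej\'er kernel of length about $N$. This kernel has $L^q$-norm $O(N^{1/q'})$, and finite-dimensional subspaces of $L^q(\mathbb T)$ embed almost isometrically into $X$.

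\begin{proof}[Proof of Corollary \ref{cor:ex}]
(a) Here $T(s)=M_K(s)/c_1$ for $s>1$. By (i) and $\sigma(N)\le N^{1/p}$, the function in \eqref{eq:crit} for $\lambda=1$ is at most $K(s)^{m+2+1/p-1/c_1}$. This is bounded by a negative power of $s$.

(b) We may assume $\gamma>0$. For $R(t)=e^{\gamma t/m}$ we have $T(s)=(m/\gamma)\log s$. By \eqref{eq:sig}, for every $\lambda$ the function in \eqref{eq:crit} is comparable to $s^{m+\beta+1-1/\max\{p,r\}-m\delta/\gamma}$.

(c) Use \eqref{eq:sig} and $T(\lambda s)/M(s)=(\alpha\lambda^\alpha+o(1))\log s$.
\end{proof}

\subsection{The best and the worst spaces}
By Theorem \ref{thm:rates} and \eqref{eq:sig}, the class of admissible weights is largest for $\C$ and smallest for $\ell^1$.

\begin{corollary}
(a) Let $p<\infty$. Then $X$ has the same admissible weights as $\ell^1$ for all $M,K$ if and only if $X$ has trivial type.

(b) Let $p=2$. Then $X$ has the same admissible weights as $\C$ for all $M,K$ if and only if $X$ is isomorphic to a Hilbert space.
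\end{corollary}

\begin{proof}
(a) By Pisier's theorem \cite[Section 7.3]{HNVW}, a space of trivial type contains the spaces $\ell^1_n$ uniformly. Then $\sigma(N)\asymp N^{1/p}$. If $X$ has nontrivial type, Bourgain's theorem \cite{Bo} says that the Fourier coefficients map $L^{r'}(\mathbb T;X)$ into $\ell^r(X)$ for some $r<\infty$. Then the upper bound in \eqref{eq:sig} holds. The proof of Corollary \ref{cor:ex}(b) gives an exponential weight which is admissible for $X$ but not for $\ell^1$.

(b) If $X$ is isomorphic to a Hilbert space, $\sigma$ is bounded and Theorem \ref{thm:rates} applies. Otherwise the Fourier coefficients do not map $L^\infty(\mathbb T;X)$ boundedly into $\ell^2(X)$, by the strengthening of Kwapie\'n's theorem in the preprint \cite[Theorem 5.2]{W}. So $\sigma$ is unbounded by Lemma \ref{lem:Sidon}(a). Choose a continuous decreasing $\eta>0$ with $\eta(1)=1$ such that $\eta$ belongs to $L^2([1,\infty),ds/s)$ and $\sigma\eta$ does not. Let $M=K\equiv2$ and let $R$ be the inverse of $T(s)=2\log(s^{m+1/2}/\eta(s))$. For large $s$ the function in \eqref{eq:crit} is comparable to $(\sigma\eta)(\lambda s)$. Hence $R$ is admissible for $\C$ but not for $X$.
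\end{proof}

\subsection{Local decay of $C_0$-semigroups}
The reduction in \cite[Section 5.1]{S} carries over. Let $A$ generate a $C_0$-semigroup $U$ on $X$, let $P_1,P_2$ be bounded operators and let $\nu>0$ exceed the growth bound of $U$. Assume that $g=P_2U(\cdot)P_1x$ lies in $L^p$ and that $\hat g$ extends analytically to $\Omega_M\cup\C_+$, with
\[
\norm{\hat g(z)}\le C(1+\abs{\Im z})^mK(\abs{\Im z})\qquad(z\in\Omega_M).
\]
Put $f=P_2U(\cdot)(\nu-A)^{-m}P_1x$. Then $f^{(m)}$ is the convolution of $g$ with a finite measure, and $\hat f-(\nu-z)^{-m}\hat g$ is bounded on $\Omega_M$. So $f\in\E$, and $R^mf\in L^p$ for every weight satisfying \eqref{eq:crit}. The energy spaces of wave equations are Hilbert spaces, so there the scalar rates apply.

\begin{thebibliography}{99}
\bibitem{BBT} C.~Batty, A.~Borichev and Y.~Tomilov, \emph{$L^p$-tauberian theorems and $L^p$-rates for energy decay}, J. Funct. Anal. 270 (2016), 1153--1201.
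\bibitem{BD} C.~Batty and T.~Duyckaerts, \emph{Non-uniform stability for bounded semi-groups on Banach spaces}, J. Evol. Equ. 8 (2008), 765--780.
\bibitem{BT} A.~Borichev and Y.~Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. 347 (2010), 455--478.
\bibitem{Bo} J.~Bourgain, \emph{Vector-valued Hausdorff--Young inequalities and applications}, Lecture Notes in Math. 1317, Springer, 1988, 239--249.
\bibitem{CS} R.~Chill and D.~Seifert, \emph{Quantified versions of Ingham's theorem}, Bull. Lond. Math. Soc. 48 (2016), 519--532.
\bibitem{D} G.~Debruyne, \emph{A general quantified Ingham--Karamata Tauberian theorem}, arXiv:2411.03809.
\bibitem{DS} G.~Debruyne and D.~Seifert, \emph{Optimality of the quantified Ingham--Karamata theorem for operator semigroups with general resolvent growth}, Arch. Math. 113 (2019); arXiv:1812.10978.
\bibitem{DV} G.~Debruyne and J.~Vindas, \emph{Optimal Tauberian constant in Ingham's theorem for Laplace transforms}, Israel J. Math. 228 (2018); arXiv:1705.00667.
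\bibitem{H} L.~H\"ormander, \emph{A new proof and a generalization of an inequality of Bohr}, Math. Scand. 2 (1954), 33--45.
\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces, Vol.~II}, Springer, 2017.
\bibitem{I} A.~E.~Ingham, \emph{On Wiener's method in Tauberian theorems}, Proc. London Math. Soc. 38 (1935), 458--480.
\bibitem{S} R.~Stahn, \emph{A quantified Tauberian theorem and local decay of $C_0$-semigroups}, arXiv preprint, May 2017.
\bibitem{W} \emph{When do vector-valued Fourier series converge almost everywhere}, preprint, arXiv:2612.23591.
\end{thebibliography}

\end{document}
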